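\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\title{Saving Coordinates in Isometric Embeddings into $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(n)$ be the least $m$ such that every $n$-point metric space embeds isometrically into $\ell_\infty^m$. The Fr\'echet embedding gives $m(n)\le n-1$, and it is an old question how many more coordinates can be saved. A theorem of R\"odl and Ruci\'nski implies that $n-m(n)\le O(\log n)$. Petrov, Stolyarov and Zatitskiy showed that $n-m(n)$ tends to infinity.

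We prove that $n-m(n)\ge(\log n)^{1-\eps}$ for every fixed $\eps>0$ and all large $n$. Consequently, $m(n)=n-(\log n)^{1-o(1)}$.
\end{abstract}

\section{Introduction}

Every finite metric space can be represented exactly by vectors under the maximum norm. The cost of such a representation is its number of coordinates.

\begin{definition}
For a finite metric space $(X,d)$, let $m(X)$ be the least $m$ for which there is a map $F:X\to\R^m$ with $\|F(x)-F(y)\|_\infty=d(x,y)$ for all $x,y\in X$. Let $m(n)$ be the maximum of $m(X)$ over all $n$-point metric spaces.
\end{definition}

Fr\'echet's embedding uses the coordinate $d(x,\cdot)$ for every point $x$ but one, so $m(n)\le n-1$. The study of the following question goes back to Wolfe~\cite{Wolfe}, Holszty\'nski~\cite{Hol} and Witsenhausen~\cite{Wit}.

\begin{question}\label{q}
How fast does $n-m(n)$ grow?
\end{question}

There is a simple obstruction, observed by Ball~\cite{Ball}. Given a graph, let adjacent vertices be at distance $2$ and other pairs at distance $1$. The pairs that a single coordinate separates by $2$ form a complete bipartite subgraph. R\"odl and Ruci\'nski~\cite{RR} proved that some $n$-vertex graphs need $n-O(\log n)$ such subgraphs to cover their edges. Hence, as noted in~\cite{FHJV},
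\begin{equation}\label{eq:RR}
 n-m(n)\le O(\log n).
\end{equation}

\subsection{Our Results}

We show that \eqref{eq:RR} has the right exponent.

\begin{theorem}\label{thm:main}
For every $\eps>0$ and all sufficiently large $n$, every $n$-point metric space embeds isometrically into $\ell_\infty^m$ with $m\le n-(\log n)^{1-\eps}$.
\end{theorem}

\begin{corollary}
$m(n)=n-(\log n)^{1-o(1)}$.
\end{corollary}

The table compares this bound with the earlier ones.

\begin{center}
\begin{tabular}{|l|l|}\hline
Bound on $n-m(n)$ & Reference\\ \hline
at least $2$, for $n\ge4$ & \cite{Wolfe}\\
tends to infinity & \cite{PSZ}\\
at least $(\log n)^{1-o(1)}$ & Theorem~\ref{thm:main}\\ \hline
at most $O(n^{3/4})$ & \cite{Ball}\\
at most $O(\log n)$ & \cite{RR}\\ \hline
\end{tabular}
\end{center}

The proof selects a sequence of small blocks from a shrinking reservoir of points. Some selected points, the \emph{roots}, get no coordinate of their own. Other points, the \emph{carriers}, get a flexible coordinate: at each later point it realizes either the distance to the carrier or the distance to one earlier point, as we choose. Section~\ref{sec:amplify} wires these coordinates at random so that they realize all distances to the roots. Section~\ref{sec:exist} constructs the blocks. The obstacle to flexibility there is an abundance of short pairs in the reservoir, and we show that such pairs yield larger blocks instead.

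\subsection{Related Work}

The closest work is by Petrov, Stolyarov and Zatitskiy~\cite{PSZ}. They apply Ramsey's theorem to quadruples of points and save coordinates on each of four kinds of homogeneous subspace. This gives a saving of an iterated logarithm. We use their classification, and one of their constructions, for sets of constant size (Section~\ref{sec:seed}).

For covering graphs by complete bipartite subgraphs, Tuza~\cite{Tuza} proved the upper bound $n-\lfloor\log_2n\rfloor+1$, which matches~\cite{RR}. Fiorini, Huynh, Joret and Varvitsiotis~\cite{FHJV} study embeddings that preserve only the edge lengths of a graph. In their notation $m(n)=f_\infty(K_n)$. When distortion $3$ or more is allowed, the dimension drops polynomially~\cite{Mat}.

Our proof borrows several known ideas: dependent random choice~\cite{FS}, a same-type argument in the style of B\'ar\'any and Valtr~\cite{BV}, and a rank resembling the Littlestone dimension~\cite{Lit}. We also use the fact that linearly independent distances can be written as $g(x)+g(y)$ on only linearly many pairs. Arguments of this kind appear in~\cite{KZ,FHJV}.

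\section{Review of Basic Constructions}

A \emph{coordinate} is a $1$-Lipschitz function $f:X\to\R$. It \emph{covers} the pair $xy$ if $|f(x)-f(y)|=d(x,y)$. Thus $m(X)$ is the least number of coordinates that cover all pairs. A set $S\subseteq X$ has \emph{saving} $t$ if at most $|S|-t$ coordinates cover all pairs in $S$. Adding $d(x,\cdot)$ for each $x\notin S$ then gives $m(X)\le n-t$.

We may assume that the distances are linearly independent over $\mathbb Q$, as in~\cite{PSZ}. Indeed, adding suitable numbers from $[\zeta,2\zeta]$ to the distances produces such a metric, and a subsequence of the normalized embeddings converges as $\zeta\to0$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] Let $A$ be a nonempty set of \emph{centers} with real \emph{offsets} $\theta_a$. Say that $x$ \emph{chooses} $a\in A$ if $a$ minimizes $\theta_a+d(a,x)$, with ties allowed. One coordinate covers all pairs $ax$ in which $x$ chooses $a$.
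\item[(b)] Suppose that $d(p,x)+d(q,y)\le d(p,q)+d(x,y)$ for all $x\in A$ and $y\in B$. Then one coordinate, the \emph{double star} $(p,A;q,B)$, covers $pq$, all $px$ with $x\in A$, and all $qy$ with $y\in B$.
\item[(c)] For sets $A\neq\emptyset$ and $B$, one can assign $\lfloor|B|/|A|\rfloor$ or $\lceil|B|/|A|\rceil$ points of $B$ to each center in $A$, and pick offsets so that every point of $B$ chooses its assigned center.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $f(x)=\min_a(\theta_a+d(a,x))$. If $x$ chooses $a$, then $f(x)-f(a)\ge d(a,x)$, since $f(a)\le\theta_a$. For (b), give $p$ offset $0$ and give each $y\in B$ offset $d(p,q)-d(q,y)$. Then $q$ chooses every center and each $x\in A$ chooses $p$. For (c), take an assignment of minimum total length with the stated loads. The dual variables of this transportation problem are the required offsets, by complementary slackness.
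\end{proof}

\section{An Upper Bound of $n-(\log n)^{1-\eps}$}

In this section we derive Theorem~\ref{thm:main} from two lemmas. A \emph{gauge} is a function $h:X\to\R$. A pair of distinct points $x,y$ is \emph{$h$-short} if $d(x,y)\le h(x)+h(y)$. The next definition depends on a constant $c>0$, which Lemma~\ref{lem:exist} will supply.

\begin{definition}
A \emph{step} $(B,R,h)$ consists of a \emph{block} $B$, a nonempty \emph{reservoir} $R$ disjoint from $B$, and a gauge $h$. Some points $b\in B$ are designated \emph{carriers}. Each has a function $\kappa_b:X\to\R$ such that
\begin{equation}\label{eq:carrier}
 d(b,x)-d(y,x)\le\kappa_b(y)
\end{equation}
whenever $x,y\in R$ are distinct and $xy$ is not $h$-short. A point $a$ is \emph{open} for $(b,y)$ if
\[
 d(a,b)-d(a,y)\ge\kappa_b(y).
\]
We use two kinds of steps of \emph{size} $s$.
\begin{itemize}
\item In a \emph{pool step} for a nonempty set $A\subseteq X$, the block consists of $s$ carriers. Inequality~\eqref{eq:carrier} also holds for $x\in B\setminus\{b\}$ and $y\in R$. For every $b\in B$ and $y\in R$, at least $c|A|$ points of $A$ are open for $(b,y)$.
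\item In a \emph{root step}, the block consists of $s$ \emph{roots}, $s$ carriers and $6s$ \emph{ordinary} points. Every root is open for $(b,y)$, for all carriers $b$ and all $y\in R$. There are $6s$ coordinates that cover all pairs in $B$ and all pairs between ordinary points and $R$.
\end{itemize}
\end{definition}

Put $R_0=X$ and $h_0=0$. A \emph{history} is a sequence of steps $(B_i,R_i,h_i)$ such that $B_i\cup R_i\subseteq R_{i-1}$, $h_i\ge h_{i-1}$, and no pair between $B_i$ and $B_i\cup R_i$ is $h_{i-1}$-short. It follows that \eqref{eq:carrier} holds for any two distinct points $x,y$ from blocks later than that of $b$.

A \emph{request} of size $s$ asks for a pool step for a specified set $A$, or (if $s>1$) for a root step. It also specifies a coloring of $X$ with at most $2^s$ colors. A step of size $s$ \emph{answers} the request if it is of the requested kind and its reservoir is monochromatic. A \emph{rule} assigns a request to every history and every size $s$. A history \emph{follows} the rule if each step answers the request assigned to its size and to the steps preceding it.

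\begin{lemma}\label{lem:exist}
For every integer $L\ge3$ there is $c>0$ such that the following holds for large $n$, with $K=\lfloor(\log n)^{1/(L+2)}\rfloor$. Either some subset of $X$ has saving $K^{L-1}$, or every rule is followed by a history whose step sizes lie in $\{1,K,\dots,K^{L-2}\}$ and sum to at least $K^{L-1}$.
\end{lemma}

\begin{lemma}\label{lem:amplify}
For all $c>0$ and $\eps\in(0,\frac12)$ there is $s^*$ such that every $X$ has a rule with the following property. Suppose a history follows the rule and has $t$ steps of size $s$, where $s=1$ or $s\ge s^*$, and $t\ge\max\{s^*,\log^3(ts)\}$. Then some subset of $X$ has saving $(ts)^{1-2\eps}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:exist} to the rule of Lemma~\ref{lem:amplify}. In the second alternative, some size $s\le K^{L-2}$ occurs $t$ times with $ts\ge K^{L-1}/L$. Then $t\ge K/L$, so Lemma~\ref{lem:amplify} applies for large $n$. Both alternatives therefore give saving $(K^{L-1}/L)^{1-2\eps}$. Since $L$ can be arbitrarily large and $\eps$ arbitrarily small, the theorem follows.
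\end{proof}

\section{From a Long History to a Large Saving}\label{sec:amplify}

In this section we prove Lemma~\ref{lem:amplify}. The rule treats each size separately, so we fix $s$ and ignore the steps of other sizes. Implicit constants depend only on $c$ and $\eps$.

The rule keeps some of the points it receives and discards the others. For a carrier $b$, let $\Lambda(b)$ consist of the kept points in later blocks, together with the other kept points of its own block if that is a pool block. Then \eqref{eq:carrier} holds for every $y$ in a later block and every $x\in\Lambda(b)\setminus\{y\}$. We call the pairs $bx$ with $x\in\Lambda(b)$ the \emph{duties} of $b$.

\subsection{Links and Shares}

Let $A$ be a set of points and $V$ a set of carriers, each of size at most $P$, where $P\ge s$. The set of pairs $(a,b)\in A\times V$ with $a$ open for $(b,y)$ is determined by at most $P^2$ affine inequalities in the at most $2P$ numbers $d(a,y)$ and $\kappa_b(y)$. It therefore takes at most $(P^2+1)^{2P}$ values as $y$ varies. By using the colorings of $O(P\log P/s)$ steps, whose blocks are discarded, the rule can make this set the same for all subsequent $y$. We call this \emph{freezing} $(A,V)$, and afterwards we say simply that $a$ is open for $b$.

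Let $b$ be a carrier, and let $Z$ be a set of later points such that $a$ is open for $(b,y)$ for all $y\in Z$. For $x\in\Lambda(b)\setminus Z$ and $y\in Z$ we have
\[
 d(b,x)-d(y,x)\le\kappa_b(y)\le d(a,b)-d(a,y).
\]
So the double star $(b,\Lambda(b)\setminus Z;a,Z)$ exists. We call it the \emph{link} from $b$ to $a$ \emph{switched} at $Z$. It covers the duties of $b$, except that for $y\in Z$ it covers $ay$ in place of $by$.

\begin{lemma}\label{lem:share}
Let $\Delta$ be a nonempty set of carriers from pool steps for $V$. Let $Y$ be a nonempty set of kept points received after $(V,\Delta)$ was frozen, and put $\mu=\lceil|Y|/|\Delta|\rceil$. Then $|\Delta|+1$ coordinates cover the duties of all points of $\Delta$, and also the pairs between each $y\in Y$ and a set of at least $\lfloor c|V|/\mu\rfloor$ points of $V$, called the \emph{share} of $y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(c), one coordinate covers the pairs between each $b\in\Delta$ and a set $Z_b$, where the sets $Z_b$ partition $Y$ and have size at most $\mu$.

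Fix $b$. If $Z_b$ is empty, use $d(b,\cdot)$. Otherwise let $C\subseteq V$ be the set of points open for $b$, and assign $C$ to the centers $Z_b$ by Lemma~\ref{lem:basic}(c). Shift the offsets so that $\theta_y\ge\kappa_b(y)$ for all $y\in Z_b$, with equality for some $y_0$. Add $b$ as a center with offset $0$. Every $x\in\Lambda(b)\setminus Z_b$ chooses $b$, by \eqref{eq:carrier}. Every $u\in C$ still chooses its assigned center, because $\theta_{y_0}+d(u,y_0)\le d(u,b)$.
\end{proof}

\subsection{The Doubling Construction}

A \emph{seed} of size $k$ is a set $S$ of received points with $k$ designated roots and $k$ designated carriers, the rest being ordinary. We require that $|S|-2k$ coordinates cover all pairs in $S$ and all pairs between ordinary points and points $y$ received after the seed is completed. We also require that every root is open for $(b,y)$, for all designated carriers $b$ and all such $y$.

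If $s\ge s^*$, we put $k=s$ and $n_0=8k$, and the block of a root step is a seed with $n_0$ points. If $s=1$, we let $k$ be a large constant, put $n_0=k^3$, and use the following lemma, which is proved below.

\begin{lemma}\label{lem:seed}
For large $k$, a rule can obtain a seed of size $k$ with at most $k^3$ points from a bounded number of steps of size $1$. The bound depends only on $k$ and $c$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:amplify}]
Put $G_j=2^j\lfloor k^{1-\eps}\rfloor$ and $P_j=\lceil2^{(1+\eps)j}\rceil n_0$. Then $G_j^{1+\eps}\le P_j$, and hence $G_j\le P_j^{1-\eps/2}$. The rule builds structures $\mathcal S_0,\mathcal S_1,\dots$, each an initial part of the next. The structure $\mathcal S_j$ has $G_j$ \emph{selected} roots.

\paragraph{Building $\mathcal S_0$.}
Obtain a seed, let $V$ be its set of carriers, and select $G_0$ of its roots. Put $\mu=\lfloor k^{\eps/2}\rfloor$ and $\ell=\lceil7/\eps\rceil$. For $i=1,\dots,\ell$, obtain a set $\Delta_i$ of $\min\{\mu^i,P_0\}$ carriers from pool steps for $V$, and freeze $(V,\Delta_i)$. Note that $|\Delta_\ell|=P_0$.

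\paragraph{Building $\mathcal S_j$ for $j\ge1$.}
Build two copies of $\mathcal S_{j-1}$, one after the other. Let $A$ be the set of their selected roots, and write $P=P_j$. Repeat the following \emph{round} until $A$ is empty.

Obtain a set $V_1$ of $P$ carriers from pool steps for $A$, and then a set $V_2$ of $P$ carriers from pool steps for $V_1$. Freeze $(A,V_1)$ and $(V_1,V_2)$. For $a\in A$ and $u\in V_2$, call $v\in V_1$ a \emph{connector} if $a$ is open for $v$ and $v$ is open for $u$. Let $\nu(a,u)$ be the fraction of connectors in $V_1$. Its average is at least $c^2$.

Sample $r=\lceil12/\eps\rceil$ independent uniform points of $V_1$. Let $A'\subseteq A$ be the set of points open for all of them, and let $V'\subseteq V_2$ be the set of points for which all of them are open. By convexity, the expectation of $|A'||V'|$ is at least $c^{2r}|A||V_2|$. The probability that $A'\times V'$ contains a pair with $\nu<P^{-\eps/4}$ is at most $P^2P^{-3}$. So the rule can fix an outcome with
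\begin{equation}\label{eq:drc}
 |A'|=\Omega(|A|),\qquad |V'|=\Omega(P),\qquad \nu\ge P^{-\eps/4}\text{ on }A'\times V'.
\end{equation}
Obtain a set $\Delta$ of $P$ carriers from pool steps for $V'$, freeze $(V',\Delta)$, and remove $A'$ from $A$.

There are $O(\log P_j)$ rounds. The numbers $P_j/2^j$ grow geometrically, so $\mathcal S_j$ has $O(P_j\log P_j)$ kept points and takes $O(P_j\log^2P_j/s)$ steps.

\paragraph{The coordinates.}
Let $\mathcal S_J$ be the last structure completed in the given history, and let $S$ be its set of kept points. From now on $S$ is fixed. Consider a copy of $\mathcal S_j$ in it. Let $Y$ be the set of later kept points in the enclosing copy of $\mathcal S_{j+1}$, with $Y=\emptyset$ if $j=J$. Thus $|Y|=O(P_j\log P_j)$. The \emph{own} carriers of the copy are those outside its two subcopies; for $j=0$ they are $V$ and the sets $\Delta_i$.

We spend one coordinate per own carrier and $O(\log P_j)$ extra coordinates. These will cover the duties of the own carriers and all pairs between the selected roots and $Y$. For $j=0$ they will also cover the pairs between the selected roots and the sets $\Delta_i$. A carrier $b$ that has no other task gets the coordinate $d(b,\cdot)$.

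Suppose $j=0$. One extra coordinate gives each point of $\Delta_1$ a share of $V$, by Lemma~\ref{lem:basic}(c). By Lemma~\ref{lem:share}, $\Delta_i$ provides shares for $\Delta_{i+1}$, and $\Delta_\ell$ provides shares for $Y$. All these shares have size at least $\lfloor ck/\mu\rfloor$. Let each $b\in V$ pick an independent uniform selected root as its parent. A given share contains no child of a given root with probability $\exp(-\Omega(k^{\eps/2}))$. There are $k^{O(1)}$ such events, so we can avoid them all. Link each $b\in V$ to its parent. For every selected root $a$ and every point $y$ with a share, choose a child $b$ of $a$ in that share and switch its link at $y$. The link then covers $ay$, and the share covers $by$.

Suppose $j\ge1$, and consider one round. By Lemma~\ref{lem:share}, $\Delta$ gives each $y\in Y$ a share of $\Omega(P/\log P)$ points of $V'$. Let each $v\in V_1$ pick an independent uniform parent in $A'$. For $(a,u)\in A'\times V'$, the expected number of connectors with parent $a$ is at least $P^{1-\eps/4}/G_j\ge P^{\eps/4}$, by \eqref{eq:drc}. By Chernoff's bound, we can fix the parents so that all these numbers are at least $P^{\eps/4}/2$.

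Next let each $u\in V'$ pick an independent uniform parent in $V_1$. Call $u$ a \emph{descendant} of $a$ if its parent is a connector for $(a,u)$ and has parent $a$. A given share contains no descendant of a given $a\in A'$ with probability $\exp(-\Omega(P^{\eps/4}/\log P))$, so again we can avoid all these events. Link each point of $V_1\cup V'$ to its parent. For $a\in A'$ and $y\in Y$, choose a descendant $u$ of $a$ in the share of $y$, with parent $v$, and switch the links of $u$ and $v$ at $y$. The link of $v$ covers $ay$, the link of $u$ covers $vy$, and the share covers $uy$.

\paragraph{Counting.}
Add the coordinates of the seeds, and add $d(a,\cdot)$ for each unselected root $a$. All pairs in $S$ are now covered. In particular, a pair consisting of a selected root $a$ and a later point $y$ outside its copy of $\mathcal S_0$ is handled by the largest copy that contains $a$ but not $y$. For large $k$, the number of coordinates is at most
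\[
 |S|-G_J+\sum_{j=0}^J2^{J-j}\,O(\log P_j)\le|S|-G_J+O(2^J\log k)\le|S|-G_J/2.
\]
The assumption on $t$ ensures that $\mathcal S_0$ is completed. Since $\mathcal S_{J+1}$ is not, $P_J=\Omega(ts/\log^2(ts))$. Finally, $n_0=O(k)$ in both cases, so $G_J=\Omega(P_J^{1-\eps})$. The lemma follows when $s^*$ is large.
\end{proof}

\subsection{Seeds from Single Points}\label{sec:seed}

\begin{proof}[Proof of Lemma~\ref{lem:seed}]
Order points by their time of arrival. Four points $w<x<y<z$ have a \emph{disjoint}, a \emph{crossing} and a \emph{nested} sum, namely
\[
 d(w,x)+d(y,z),\qquad d(w,y)+d(x,z),\qquad d(w,z)+d(x,y).
\]
After receiving each candidate point for the seed, use further steps to make all subsequent $z$ agree on two things: the order of these sums for every triple of candidates, and which candidates are open for $(b,z)$, for every candidate $b$. By Ramsey's theorem for triples, we can obtain an arbitrarily long \emph{homogeneous} sequence, in which the order of the sums is the same for any three members and any later member or subsequent point. The disjoint sum is then the smallest or the largest of the three, because the other two orders cannot hold on all quadruples of five points~\cite{PSZ}.

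Say that $S$ has the set of \emph{holes} $H\subseteq S$ if $|S|-|H|$ coordinates cover all pairs in $S$ and all pairs between $S\setminus H$ and points after $S$. We first show that a long homogeneous sequence contains a set of $O(p^2)$ points with $p$ holes.

\emph{Case 1: the disjoint sum is the smallest.} Take $2p$ members. If the crossing sum is the largest, name them $a_1<\dots<a_p<b_1<\dots<b_p$. For each $i$, join $a_i$ to the points between $a_i$ and $b_i$, and join $b_i$ to all other points, including the later ones. If the nested sum is the largest, name them $a_p<\dots<a_1<b_1<\dots<b_p$. As in~\cite{PSZ}, join $a_i$ to $\{a_j:j>i\}\cup\{b_j:j<i\}$, and join $b_i$ to all other points. These are double stars: in each inequality of Lemma~\ref{lem:basic}(b), the left side is the smallest sum or the right side is the largest. They cover all pairs in the set, and $a_1,\dots,a_p$ are holes.

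\emph{Case 2: the disjoint sum is the largest.} Start with one point, which is a hole. A \emph{replacement} adds the next member $b$, as follows. Let $a\in H$ maximize $d(a,b)-d(a,z)$ for later $z$. It is the earliest hole if crossing exceeds nested, and the latest hole otherwise. Add the double star that joins $b$ to $H$ and joins $a$ to all later points. Now $b$ replaces $a$ as a hole, and we call $a$ the \emph{partner} of $b$.

Suppose all holes have partners, and let $y<y'$ be the next two members. In the double star of each hole $b$, join $y$ to $b$ instead of to its partner. This is allowed because the disjoint sum is the largest. Add one coordinate with centers $v\in H\cup\{y\}$ and offsets $-d(v,y')$. The point $y'$ chooses every center. Each partner $a$ chooses $y$, since $d(a,y)+d(v,y')\le d(a,v)+d(y,y')$ for $v\in H$. All later points choose one center $v^*$, the earliest or the latest. The new set of holes is $(H\cup\{y,y'\})\setminus\{v^*\}$, which is larger by one.

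If the latest is chosen, then $v^*=y$, and one replacement restores the property that all holes have partners. If the earliest is chosen, then one replacement per hole does so. Hence $O(p^2)$ points yield $p$ holes.

\emph{Completing the seed.} Obtain a set with a set $H$ of $\lceil2k/c\rceil$ holes. Then request a long sequence of candidates by pool steps for $H$. By the pigeonhole principle and Ramsey's theorem, pass to a long subsequence with two properties. First, a fixed set $H'\subseteq H$ of $2k$ holes is open for all its members. Second, either each member is open for all later members, or no member is open for a later one.

In the first alternative, find a set with $2k$ holes inside the subsequence. Designate its first $k$ holes as roots and the other $k$ as carriers.

In the second alternative, add $d(a,\cdot)$ for each $a\in H\setminus H'$, and perform $k$ replacements with members of the subsequence. For $a\in H'$, members $b'<b$, and later $z$, we have
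\[
 d(a,b)-d(a,z)\ge\kappa_b(z)>d(b',b)-d(b',z).
\]
So the maximizing hole, which does not depend on $z$, always belongs to $H'$. Designate the remaining $k$ points of $H'$ as roots and the $k$ new holes as carriers.

In both alternatives the seed has $O(k^2)\le k^3$ points.
\end{proof}

\section{Existence of Long Histories}\label{sec:exist}

In this section we prove Lemma~\ref{lem:exist}. Implicit constants depend only on $L$. Let $\omega$ be such that every $3$-coloring of the triples of an $\omega$-set has a monochromatic $5$-set. Put $\sigma_L=1/(4\omega^2)$, and for $j=L-1,\dots,0$ put
\[
 \rho_j=\sigma_{j+1}/50,\qquad \xi_j=\rho_j^{\omega},\qquad \sigma_j=(\rho_j\xi_j)^\omega/(2\omega^2).
\]
Let $\delta=\sigma_0/L$. The parameters that depend on $n$ are
\[
 \gamma=(\log n)^{-2},\qquad \eta=(\log n)^{-4},\qquad \lambda=\log\log n,\qquad s_j=K^{\max\{j-1,0\}},
\]
together with $Q_0=0$ and $Q_j=(10K)^j$ for $j\ge1$. A set $S$ is \emph{$\sigma$-sparse} for $h$ if it contains at most $\sigma|S|^2$ pairs that are $h$-short.

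\subsection{Rank and the Induction}

We track the reservoir with a potential $\tau$. It measures how far the reservoir has shrunk, plus the future cost of avoiding the pairs that earlier gauges forbid.

\begin{definition}
A \emph{setting of order $p$} is a triple $(h_0,\tau,H)$. Here $h_0$ is any gauge, $H\le Q_{L+1}$, and $\tau$ is a function on the nonempty subsets of $X$ such that:
\begin{enumerate}
\item $\tau(S')\le\tau(S)+\log_{1/\eta}(|S|/|S'|)$ whenever $S'\subseteq S$;
\item $\tau(S)\ge\log_{1/\eta}(n/|S|)$;
\item every $S$ with $\tau(S)\le H$ has a nonempty subset $S'$ that is $p\delta$-sparse for $h_0$ and has $\tau(S')\le\tau(S)$.
\end{enumerate}
\end{definition}

All sets to which we pass will have $\tau=O(Q_{L+1})=o(\log n/\lambda)$, and hence at least $\sqrt n$ points.

Fix a setting and a gauge $h\ge h_0$. Let $G_h$ be the graph of pairs that are $h$-short but not $h_0$-short. A \emph{piece} is a nonempty set $P$ with $\tau(P)\le H$ on which $G_h$ has minimum degree at least $\delta|P|$. Every set has \emph{rank} at least $0$. A set has rank at least $r+1$ if it contains a piece $P$ all of whose subsets of size at least $\eta^2|P|$ have rank at least $r$.

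The rank $\rk_h(S)$ is finite, is monotone in $S$, and depends on $h$ only through its values on $S$. Moreover,
\begin{equation}\label{eq:union}
 \rk_h(S\cup S')\le1+\max\{\rk_h(S),\rk_h(S')\},
\end{equation}
because half of any piece in $S\cup S'$ lies in $S$ or in $S'$. Call $S$ \emph{$(\zeta,r)$-rich} if all its subsets of size at least $\zeta|S|$ have rank at least $r$.

\begin{lemma}\label{lem:nest}
Let $(h_0,\tau,H)$ be a setting of order $p$, let $h\ge h_0$, and let $H'\le H-1$. Then $(h,\tau+3\rk_h,H')$ is a setting of order $p+1$.
\end{lemma}

\begin{proof}
Write $\tau'=\tau+3\rk_h$. The first two properties are immediate. Given $S$ with $\tau'(S)\le H'$, take a minimal nonempty $S'\subseteq S$ with $\tau'(S')\le\tau'(S)$. By minimality, $S'$ is $p\delta$-sparse for $h_0$.

Suppose $G_h$ has more than $\delta|S'|^2$ edges in $S'$. Then some $P\subseteq S'$ has minimum degree at least $\delta|S'|$. It has $\tau(P)\le\tau(S')+1\le H$, so it is a piece. By the definition of rank, some $S''\subseteq P$ of size at least $\eta^2|P|$ has smaller rank than $S'$. Since $\tau(S'')\le\tau(S')+3$, this contradicts minimality.
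\end{proof}

Let $h^+\ge h$. A \emph{window} on $R$ from $h$ to $h^+$ is a graph $\Gamma$ on $R$ that has at least $\sigma_0|R|^\omega$ ordered $\omega$-cliques, and whose edges are all $h^+$-short but not $h$-short. The next two lemmas are proved in Sections~\ref{sec:window} and~\ref{sec:step}. Both refer to a setting $(h_0,\tau,H)$, a gauge $h\ge h_0$, and a set $R$ with $\tau(R)\le H$.

\begin{lemma}\label{lem:window}
Let $j<L$ and $Q=Q_{j+1}$, and suppose that $R$ is $\sigma_j$-sparse for $h$. Then one of the following holds.
\begin{enumerate}
\item[(i)] For some gauge $h^*\ge h$, a subset of $R$ of size at least $\eta|R|$ is $\sigma_{j+1}$-sparse and $(\eta^Q,Q)$-rich.
\item[(ii)] There is a window on $R$ from $h$ to some $h^+$ whose non-isolated points can be partitioned into at most $\eta^{-Q-2}$ classes, each with $\rk_{h^+}<Q$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:step}
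There is $c=c(L)>0$ with the following property. Let $j\le L$, let $R$ be $(\eta^{Q_j},Q_j)$-rich for $h$, and let $\Gamma$ be a window on $R$ from $h$ to $h^+$. Then every request of size $s_j$ is answered by a step $(B,R',h^+)$ with $B\cup R'\subseteq R$ and $\tau(R')\le H+Q_j+2$. No pair between $B$ and $B\cup R'$ is $h_0$-short, and no point of $R'$ is isolated in $\Gamma$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Fix a rule. We prove the following statement by induction on $j=0,\dots,L$.

Take a history that follows the rule, with last gauge $h_0$, and a nonempty subset $R$ of its last reservoir. Let $(h_0,\tau,H)$ be a setting of order $L-j$ with $H=\tau(R)+Q_{j+1}$. Then there are a gauge $h\ge h_0$ and a set $R'\subseteq R$, with $\tau(R')\le H$, such that $R'$ is $\sigma_j$-sparse for $h$ and one of the following holds.
\begin{itemize}
\item[(A)] The history extends, following the rule, by steps whose sizes are among $s_0,\dots,s_{j-1}$ and sum to at least $s_j$. The last gauge is $h$, and the last reservoir contains $R'$.
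\item[(B)] The set $R'$ is $(\eta^{Q_j},Q_j)$-rich for $h$.
\end{itemize}

For $j=0$, the third property of a setting gives (B) with $h=h_0$.

Now pass from $j$ to $j+1$, and write $Q=Q_{j+1}$, so that $H=\tau(R)+10KQ$. Ranks refer to the given setting unless we say otherwise. We run $K$ rounds, stopping if we obtain (B). After $i$ rounds we have an extension of total size at least $is_j$, with last gauge $g_i$, and a subset $S_i$ of its last reservoir such that
\[
 \rk_{g_i}(S_i)<Q,\qquad \tau(S_i)\le\tau(R)+7iQ.
\]
Initially $g_0=h_0$ and $S_0=R$, which has rank $0$.

For the next round, put $\tau'=\tau+3\rk_{g_i}$ and $H'=\tau'(S_i)+Q$. Then $H'\le\tau(S_i)+4Q\le H-1$. By Lemma~\ref{lem:nest}, the induction hypothesis applies to $S_i$ in the \emph{inner} setting $(g_i,\tau',H')$. It returns $h$ and $R'$.

Suppose it returns (A). If $R'$ is $(\eta^Q,Q)$-rich for $h$, we have (B) for $j+1$. Otherwise we accept the extension, and let $S_{i+1}\subseteq R'$ have size at least $\eta^Q|R'|$ and rank less than $Q$.

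Suppose it returns (B). Apply Lemma~\ref{lem:window} to $R'$ and $h$ in the given setting. Alternative (i) is (B) for $j+1$. In alternative (ii), apply Lemma~\ref{lem:step} in the inner setting to answer the rule's request of size $s_j$. This extends the history by one step, with gauge $h^+$. Let $S_{i+1}$ be the largest intersection of the new reservoir with a class from (ii). It has rank less than $Q$, and
\[
 \tau(S_{i+1})\le H'+(Q_j+2)+(Q+2)\le\tau(S_i)+7Q.
\]

If all $K$ rounds are completed, the total size is at least $Ks_j\ge s_{j+1}$. By Lemma~\ref{lem:nest}, $S_K$ has a subset that is $L\delta$-sparse for $g_K$ and has $\tau\le\tau(S_K)+3Q\le H-1$. This gives (A) and completes the induction.

Apply the statement with $j=L$ to the empty history, with $R=X$ and $\tau(S)=\log_{1/\eta}(n/|S|)$. Outcome (A) is the required history. In outcome (B), the pairs of $R'$ that are not $h$-short form at least $|R'|^\omega/2$ ordered $\omega$-cliques. They are therefore a window from $h$ to any sufficiently large $h^+$. Lemma~\ref{lem:step} gives a root step of size $K^{L-1}$, whose block has saving $2K^{L-1}$.
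\end{proof}

\subsection{Raising the Gauge}\label{sec:window}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Write $\rho=\rho_j$ and $\xi=\xi_j$, and assume that (i) fails. Let $S\subseteq R$ have size at least $\xi|R|$, and put $\Delta=10\rho|S|$. Choose $g:S\to\R$ to minimize
\[
 \sum_{\{x,y\}\subseteq S}\max\{0,\,g(x)+g(y)-d(x,y)\}-\Delta\sum_{x\in S}g(x).
\]
This function is piecewise linear, and it is bounded below because $\max\{0,t\}\ge t\Delta/(|S|-1)$. So the minimum exists. At the minimum, every point is in at least $\Delta$ pairs that are $g$-short, and in at most $\Delta$ pairs with $d(x,y)<g(x)+g(y)$. At most $|S|$ pairs satisfy equality, since their distances are linearly independent and lie in the rational span of the values of $g$.

Let $h_S=\max\{g,h\}$ on $S$, and $h_S=h$ elsewhere. Repeatedly remove from $S$ a part of size at least $\eta^{Q+1}|R|$ with $\rk_{h_S}<Q$, as long as one exists. Let $Z_S$ be the union of the removed parts.

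Suppose at least $|S|/4$ points remain. Then at least $|S|/8$ of them form a set $R^*$ on which $h_S$ coincides with $g$ or coincides with $h$. The number of $h_S$-short pairs in $R^*$ is at most $40\rho|R^*|^2+|S|$ in the first case, and at most $64\sigma_j\xi^{-2}|R^*|^2$ in the second. So $R^*$ is $\sigma_{j+1}$-sparse. It has size at least $\eta|R|$, and it is $(\eta^Q,Q)$-rich because no further part can be removed. This contradicts the failure of (i).

Hence the number of $g$-short pairs inside $Z_S$ is at least
\[
 \Delta|S|/2-|S|-\Delta|S|/4\ge2\rho|S|^2.
\]

Now start with the empty graph $\Gamma$ on $R$. While some $S$ of size at least $\xi|R|$ spans fewer than $\rho|S|^2$ edges, add the $g$-short pairs inside $Z_S$. Each iteration adds at least $\rho\xi^2|R|^2$ edges, so there are $O(1)$ iterations.

Let $h^+(x)$ be the largest value $h_S(x)$ over the iterations with $x\in Z_S$, and let $h^+(x)=h(x)$ if there is no such iteration. Classify the points of the sets $Z_S$ by an iteration attaining this maximum and by their part in that iteration. There are at most $\eta^{-Q-2}$ classes. On each class $h^+$ equals the corresponding $h_S$, so its rank is less than $Q$. All edges of $\Gamma$ are $h^+$-short.

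At the end, every $S$ of size at least $\xi|R|$ has at least $\rho|S|$ points with at least $\rho|S|$ neighbors in $S$. Choosing such points in successive common neighborhoods gives at least $(\rho\xi)^\omega|R|^\omega$ ordered $\omega$-cliques. Deleting the $h$-short edges destroys at most $\omega^2\sigma_j|R|^\omega$ of them, which is half of this bound. What remains is a window.
\end{proof}

\subsection{Two Selection Lemmas}

Fix a setting, a gauge $h$, and a constant $q>0$ on which the implicit constants may depend. A \emph{comparison} is a condition on ordered pairs $(x,y)$ of the form $f(x)\ge g(y)$. Conditions on $x$ alone or on $y$ alone are special cases.

\begin{lemma}\label{lem:box}
Let $S$ be $(\eta^2,r)$-rich, let $E\subseteq S\times S$ have size at least $q|S|^2$, and fix $N\le\log n$ comparisons. Then there are $(\eta,r-O(N\lambda))$-rich sets $S_1,S_2\subseteq S$, each of size at least $\eta^{2N+1}|S|$, such that every comparison is constant on $S_1\times S_2$ and $E$ has density at least $q/2$ there.
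\end{lemma}

\begin{proof}
For each comparison, sort the $2|S|$ values of $f$ and $g$, putting values of $g$ first in ties. Cut the list into at most $3/\gamma$ intervals of length at most $2\gamma|S|$. Classify each point by the intervals containing its $2N$ values. There are at most $\eta^{-2N}$ classes.

Discard each product of two classes in which $f(x)$ and $g(y)$ lie in the same interval for some comparison. These products contain at most $2N\gamma|S|^2=o(|S|^2)$ pairs. On the other products, all comparisons are constant. Discard also the classes smaller than $\eta^{2N+1}|S|$, which contain at most $\eta|S|$ points.

Put $r'=r-\lceil\log_2\eta^{-2N}\rceil$. From each class that is not $(\eta,r')$-rich, take a subset of relative size at least $\eta$ and rank less than $r'$. By \eqref{eq:union}, the union of these subsets has rank less than $r$, so it has fewer than $\eta^2|S|$ points. Hence these classes contain at most $\eta|S|$ points, and we discard them too. Some remaining product has density at least $q/2$.
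\end{proof}

\begin{lemma}\label{lem:clique}
Let $k\le\log n$, and let $S$ be $(\eta,Ck\lambda)$-rich for a sufficiently large constant $C$. Let $Y,U\subseteq X$ with $Y\ne\emptyset$ and $|U|\le k$. For each $y\in Y$, let $C_y\subseteq S$ have size at least $q|S|$. Then there are a $G_h$-clique $w_1,\dots,w_k$, an ordering $u_1,u_2,\dots$ of $U$, and a set $Y'\subseteq Y$ of size at least $\eta^{O(k\lambda)}|Y|$, such that $w_1,\dots,w_k\in C_y$ for all $y\in Y'$, and
\begin{equation}\label{eq:elim}
 d(v,w_i)-d(v,w_l)\le d(u_i,w_i)-d(u_i,w_l)
\end{equation}
whenever $i\le|U|$, $l>i$ and $v\in Y'\cup\{u_{i'}:i'>i\}$.
\end{lemma}

\begin{proof}
We shrink $S$, $Y$ and the sets $C_y$, keeping a lower bound $p$ on the density of $C_y$ in $S$ for all $y\in Y$.

We use the following \emph{averaging} observation. Suppose all but $\gamma|S|$ points of $S$ are divided into parts. For each $y$, the parts in which $C_y$ has density at least $p-2\gamma$ contain at least $\gamma|S|$ points. Hence one part has this property for at least $\gamma|Y|$ of the points $y$.

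Put $p_i=q(1-\frac i{2k})$. When we start looking for $w_i$, we will have $p-p_i\ge q/(4k)$. We repeat the following \emph{trial}.

Suppose $S$ is $(\eta,r)$-rich with $r\ge1$. Greedily extract disjoint $(\eta^2,r-1)$-rich pieces until fewer than $\eta|S|$ points remain. By averaging, pass to one piece $P$. Fix an unused point $u\in U$. Each $y$ marks the $\lceil\gamma|P|\rceil$ points of $C_y\cap P$ with the smallest values of $d(y,\cdot)-d(u,\cdot)$; if $U$ is used up, it marks arbitrary points of $C_y\cap P$. Some $w$ is marked by at least $\gamma|Y|$ of the points $y$. Keep only these $y$, and delete from each $C_y$ the points marked by $y$. The densities in $P$ are now at least $p-4\gamma$.

Let $N$ be the set of $G_h$-neighbors of $w$ in $P$, so $|N|\ge\delta|P|$. There are two cases.

\emph{The trial fails} if $C_y$ has density less than $p_i$ in $N$ for at least half of the points $y$. Keep these points and replace $S$ by $P\setminus N$. For them,
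\[
 |C_y\cap(P\setminus N)|-p_i|P\setminus N|\ge(p-p_i-4\gamma)|P|.
\]
So $|P\setminus N|\ge\eta|P|$. The gap $p-p_i$ grows to at least $(p-p_i-4\gamma)/(1-\delta)\ge(1+\delta/2)(p-p_i)$, since $\gamma=o(1/k)$. Hence at most $O(\lambda)$ consecutive trials fail.

Otherwise \emph{the trial succeeds}. Put $w_i=w$, and keep the points $y$ for which $C_y$ has density at least $p_i$ in $N$. Divide the points $x\in N$ into parts according to the unused $u'\in U$ that maximizes $d(u',w)-d(u',x)$, using a single part if $U$ is used up. Discard the parts smaller than $\gamma|N|/k$. By averaging, pass to one part, which is the new $S$, and let $u_i$ be its label. This part has size at least $\eta|P|$. The densities in it are at least $p_i-2\gamma\ge p_{i+1}+q/(4k)$.

Each later $w_l$ lies in this part, which gives \eqref{eq:elim} for $v\in U$. If $y$ survives to the end, then in this trial it marked $w_i$ and left $w_l$ in $C_y$. So $d(y,w_i)-d(y,w_l)\le d(u,w_i)-d(u,w_l)$, which gives \eqref{eq:elim} for $v=y$.

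In both cases the new $S$ is $(\eta,r-1)$-rich, and at least a $\gamma^3/2$ fraction of $Y$ survives. There are $O(k\lambda)$ trials in all.
\end{proof}

\subsection{Making a Step}\label{sec:step}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Write $s=s_j$. If $s>1$, then $s\lambda=o(Q_j)$ and $s=o(\log n)$. In that case every subset of $R$ of relative size $\eta^{O(s\lambda)}$ is $(\eta^2,Q_j)$-rich, which suffices for all uses of Lemmas~\ref{lem:box} and~\ref{lem:clique} below.

Put $D(x,y)=d(x,y)-h(x)-h(y)$ and $\varphi=h^+-h\ge0$. Edges of $G_h$ have $D\le0$. Edges $xy$ of $\Gamma$ have $0<D(x,y)\le\varphi(x)+\varphi(y)$. Neither kind of edge is $h_0$-short. Lemma~\ref{lem:basic}(a) remains valid if points choose centers according to $D$ instead of $d$, since this only changes the offsets.

For each $w\in R$ we define three \emph{frames}. A frame is a pair of functions $(\alpha,\beta)$, and the three frames of $w$ are
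\[
 (0,\ \varphi),\qquad (0,\ D(\cdot,w)-\varphi(w)),\qquad (\max\{0,D(w,\cdot)\},\ \varphi).
\]
Given a frame, let $E$ be the set of ordered pairs $(b,y)$ that are edges of $\Gamma$ and satisfy
\[
 \alpha(y)\le D(b,y)\le\beta(b)+\varphi(y).
\]
Put $\kappa_b(y)=\max\{-\alpha(y),\,\beta(b)-\varphi(y)\}+h(b)-h(y)$. Then $a$ is open for $(b,y)$ exactly when
\begin{equation}\label{eq:open}
 D(a,b)-D(a,y)\ge\max\{-\alpha(y),\ \beta(b)-\varphi(y)\}.
\end{equation}
Inequality \eqref{eq:carrier} holds in two situations.
\begin{itemize}
\item If $(b,x)\in E$ and $xy$ is not $h^+$-short, then $D(b,x)-D(y,x)\le\beta(b)-\varphi(y)$.
\item If $bx\in G_h$ and $(x,y)\in E$, then $D(b,x)-D(y,x)\le-\alpha(y)$.
\end{itemize}

\begin{claim}\label{cl:four}
For every $a\in X$ and every $4$-clique of $\Gamma$, there are distinct $w,b,y$ in the clique and a frame of $w$ in which $(b,y)\in E$ and $a$ is open for $(b,y)$.
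\end{claim}

\begin{proof}
Give each point $x$ the interval $[x^-,x^+]=[D(a,x)-\varphi(x),\,D(a,x)]$. If distinct points $b,y$ have $b^-\ge y^-$ and $b^+\ge y^+$, the first frame works. Otherwise the four intervals are nested. Let $v$ have the outermost one, and let $z$ be a number in all four. Put $t(x)=v^++x^+-D(v,x)$. Among the other three points, two have $t\ge2z$ or two have $t\le2z$.

If two have $t\ge2z$, name them $y,w$ so that $D(v,y)-\varphi(y)\le D(v,w)-\varphi(w)$. Take $b=v$ and the second frame. Then $(b,y)\in E$, and \eqref{eq:open} amounts to $v^+\ge y^+$ and $t(w)\ge w^-+y^-$. Both hold.

If two have $t\le2z$, name them $b,w$ so that $D(b,v)\ge D(w,v)$. Take $y=v$ and the third frame. Then $(b,y)\in E$, and \eqref{eq:open} amounts to $t(w)\le w^++b^+$ and $b^-\ge v^-$. Both hold.
\end{proof}

\paragraph{Pool steps.}
Let $A$ be the requested set. Apply Claim~\ref{cl:four} to every $a\in A$ and to four points of every $\omega$-clique, and average over the $3|R|$ frames. In some frame there are $\Omega(|A||R|^2)$ triples $(a,b,y)$ with $(b,y)\in E$ and $a$ open for $(b,y)$. So, for a constant $c>0$, the set $E'\subseteq E$ of pairs for which at least $c|A|$ points of $A$ are open has size $\Omega(|R|^2)$.

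Thus $\Omega(|R|)$ points $y$ have a set $C_y=\{b:(b,y)\in E'\}$ of size $\Omega(|R|)$. If $s>1$, Lemma~\ref{lem:clique} with $U=\emptyset$ gives a $G_h$-clique $B$ of size $s$ and a set $R'$ of size $\eta^{O(s\lambda)}|R|$ with $B\times R'\subseteq E'$. If $s=1$, averaging gives the same with $|R'|=\Omega(|R|)$. By the two situations above, $(B,R',h^+)$ is a pool step.

\paragraph{Root steps: choosing the points.}
Put $k=2s$. Color each triple of an ordered $\omega$-clique by the position (first, middle or last) of a point opposite a side with the largest $D$. Take a monochromatic $5$-set. Let $u$ be its last point if the color is ``first'', and its first point otherwise. Any two of the other four points, $b$ and $y$, satisfy $D(b,y)\le\max\{D(u,b),D(u,y)\}$.

Apply Claim~\ref{cl:four} to these four points with $a=u$, and average. We obtain a frame and $\Omega(|R|^3)$ triples $(u,b,y)$ such that $(b,y)\in E$, the point $u$ is open for $(b,y)$, both $ub$ and $uy$ are in $\Gamma$, and $D(b,y)\le D(u,p)$. Here $p$ stands either for $b$ in all the triples or for $y$ in all of them.

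By the Cauchy--Schwarz inequality and symmetry, there are $\Omega(|R|^4)$ quadruples $(u_0,u,b,y)$ in which both $(u_0,b,y)$ and $(u,b,y)$ are such triples and $D(u_0,p)\le D(u,p)$. Fix a point $u_0$ that occurs in $\Omega(|R|^3)$ of them, and keep in $E$ only the pairs with $D(b,y)\le D(u_0,p)$. Say that $u$ \emph{suits} $(b,y)$ if
\[
 u\text{ is open for }(b,y),\qquad ub,uy\in\Gamma,\qquad D(u_0,p)\le D(u,p).
\]
For fixed $u$ these are five comparisons. There is a constant $q>0$ such that at least $q|R|$ points each suit at least $q|R|^2$ pairs of $E$.

We now make three selections.
\begin{enumerate}
\item By Lemma~\ref{lem:clique}, these points contain a $G_h$-clique of size $\lceil2k/q\rceil$. At least $q|R|^2/2$ pairs of $E$ are suited by at least $k$ of its members. Apply Lemma~\ref{lem:box} to these pairs and to the comparisons of all the members. We get a $G_h$-clique $U$ of size $k$ and sets $S_1,S_2$ such that $E$ has constant density in $S_1\times S_2$, and every $u\in U$ suits every pair in $S_1\times S_2$.

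\item Apply Lemma~\ref{lem:clique} in $S_1$, with this $U$ and with $C_y=\{b\in S_1:(b,y)\in E\}$ for those $y\in S_2$ for which this set has constant density. We get an ordering $u_1,\dots,u_k$, a $G_h$-clique $w_1,\dots,w_k,v_1,\dots,v_k$, and a set $Y'\subseteq S_2$ of size $\eta^{O(s\lambda)}|R|$. Write $W=\{w_i\}$ and $V=\{v_i\}$. Then $(W\cup V)\times Y'\subseteq E$.

\item The set $Y'$ contains an $(\eta^2,Q_j-1)$-rich piece $P$. Put $\psi_i=D(v_i,\cdot)-D(u_i,\cdot)$. Each $G_h$-edge in $P$ has an orientation $(y,z)$ with $\psi_i(y)\le\psi_i(z)$ for at least $s$ indices $i$. Apply Lemma~\ref{lem:box} to these oriented edges and these $k$ comparisons. Then apply Lemma~\ref{lem:clique} in the first resulting set, to the neighborhoods of points in the second. We get a $G_h$-clique $Y=\{y_1,\dots,y_k\}\subseteq P$, a set $R'\subseteq P$ of size $\eta^{O(s\lambda)}|P|$, and a set $I$ of $s$ indices such that
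\[
 yz\in G_h\quad\text{and}\quad\psi_i(y)\le\psi_i(z)\qquad\text{for all }y\in Y,\ z\in R',\ i\in I.
\]
\end{enumerate}

Let $B=U\cup W\cup V\cup Y$. The sets $U,W,V,Y,R'$ are disjoint, and all pairs between $B$ and $B\cup R'$ belong to $G_h$ or $\Gamma$. The carriers are the $v_i$ with $i\in I$, and the roots are the $u_i$ with $i\notin I$. The carriers satisfy \eqref{eq:carrier}, since $V\times R'\subseteq E$. The roots are open as required, since they suit all pairs in $V\times R'$.

\paragraph{Root steps: the coordinates.}
Let $u\in U$, $b\in W\cup V$ and $y\in Y\cup R'$. The three values of $D$ among these points are positive, and
\begin{equation}\label{eq:facts}
 0\le\alpha(y)\le D(b,y),\qquad D(u,y)\le\alpha(y)+D(u,b),\qquad D(b,y)\le D(u,p).
\end{equation}
For each $i\le k$ we take three coordinates.

The first is the double star that joins $w_i$ to $\{u_l:l>i\}\cup Y\cup R'$ and joins $u_i$ to $\{w_l:l>i\}\cup V$. It exists by \eqref{eq:elim}. Together these double stars cover $U\times(W\cup V)$ and $W\times(Y\cup R')$.

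The second has centers $y_i$ and $w_i$, with offsets $0$ and $\alpha(y_i)$. The other points of $Y\cup R'$ choose $y_i$, because they are its $G_h$-neighbors. By \eqref{eq:facts}, the points of $U$ choose $y_i$, and the other points of $W\cup V$ choose $w_i$. These coordinates cover $Y\times(Y\cup U\cup R')$ and all pairs in $W\cup V$.

The third has centers $v_i$ and $u_i$, with offsets $0$ and $\theta$. Here $\theta$ is the maximum of $\psi_i$ over $Y$ if $i\in I$, and over $Y\cup R'$ if $i\notin I$. Thus $Y$ chooses $v_i$, while $R'$ chooses $u_i$ if $i\in I$ and $v_i$ if $i\notin I$. Let $y$ attain the maximum. For $v\in V\setminus\{v_i\}$, \eqref{eq:facts} gives
\[
 \theta+D(u_i,v)\ge\alpha(y)-D(u_i,y)+D(u_i,v)\ge0\ge D(v_i,v),
\]
so $v$ chooses $v_i$. For $u\in U\setminus\{u_i\}$ we have $\theta\le D(v_i,u)$. Indeed, if $p$ stands for $y$ then $\theta\le0$, and if $p$ stands for $b$ then $\theta<D(v_i,y)\le D(u,v_i)$. As $D(u_i,u)\le0$, the point $u$ chooses $u_i$. These coordinates cover all pairs in $U$, all of $V\times Y$, and the pairs between $R'$ and the ordinary points of $U\cup V$.

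These $3k=6s$ coordinates cover everything that a root step requires.

\paragraph{The reservoir.}
For either kind of step, replace $R'$ by its largest color class, which has relative size at least $2^{-s}$. If $s>1$, the result has relative size $\eta^{o(Q_j)}$ in $R$ or in $P$, and both sets have $\tau\le H$. If $s=1$, it has constant relative size in $R$. Hence $\tau(R')\le H+Q_j+2$.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} answers Question~\ref{q} up to a factor of $(\log n)^{o(1)}$. The proof loses such a factor twice: the step sizes are spaced by factors of $K$, and only a small fraction of the kept points are selected roots. We do not know whether $n-m(n)=\Theta(\log n)$.

\end{document}
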